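\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ejp}[teo]{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\reparam}{\mathcal{H}_0^+(\R)}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Generalized Expansive Flows of Surfaces]{Countably and Continuum-wise Expansive Flows of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flow on a compact surface is expansive as soon as every point has a dynamical ball that meets finitely many orbits. If countably many orbits are allowed, or if the singular set is totally disconnected and the balls are only meagre, then the flow is obtained by stopping an expansive flow at a compact set. We also characterize the singular continuum-wise expansive flows of surfaces by their separatrices, which solves a problem of Artigue.
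\end{abstract}
\maketitle

\section*{Introduction}

The flows of compact surfaces that are expansive in the sense of Komuro \cite{K} were characterized by Artigue \cite{Ar1}. When no singularity has index $0$, they are the flows whose singularities are saddles with dense separatrices. On a surface other than the torus, they are the flows with finitely many singularities, no wandering points and no periodic orbits. Expansiveness requires that the dynamical ball of a point, that is, the set of points that follow it closely up to a change of time, be contained in a short orbit segment. Here we characterize the flows whose dynamical balls are small in weaker senses.

The closest earlier results are the following. A surface flow is expansive if the balls of some fixed radius lie in single orbits \cite{Ar2}, or if it is $N$-expansive in the sense of Artigue, Cordeiro and Pacifico \cite{ACP}. Both hypotheses force the singular set to be finite. Kato's continuum-wise (cw) expansiveness \cite{Ka} was extended to flows in \cite{ArbCP}, and flows with singularities were treated in \cite{Ar3}. There Artigue gave a sufficient condition for a surface flow to be singular cw-expansive, and examples with wandering points and with a Cantor set of singularities. He asked whether his condition is necessary, and pointed to infinite singular sets as the difficulty (see the problem that follows Proposition 7 in \cite{Ar3}).

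Our first main result is Theorem \ref{main1}. It concerns flows with a totally disconnected singular set, a hypothesis that cannot be dropped. For such a flow, every point has a meagre dynamical ball if and only if the surface is not the torus and there are neither wandering points nor periodic orbits. In that case the flow is obtained by stopping an expansive flow at a compact set. The radius of the ball may depend on the point, and meagre sets may be replaced by the null sets of a measure of full support. For arbitrary flows we deduce that balls meeting finitely many orbits characterize the expansive flows, and that balls meeting countably many orbits characterize the expansive flows stopped at a countable set.

Our second main result, Theorem \ref{main2}, answers Artigue's question in the affirmative. It also gives a simpler criterion. Let $W^s$ and $W^u$ be the unions of the stable and of the unstable separatrices. A flow is singular cw-expansive if and only if its singular set is totally disconnected and isolated as an invariant set, and the frontiers of $W^s$ and $W^u$ cover the surface.

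The decomposition of a singularity into sectors, on which \cite{Ar1} relies, is not available for infinite singular sets. Instead we code the orbits by their visits to finitely many cross sections, as Bowen and Walters \cite{BW} did for regular flows, and make two counts of the Euler characteristic. The first shows that a wandering arc has only countably many codes. The second shows that, without wandering points and periodic orbits, all but finitely many singularities can be removed. This reduces Theorem \ref{main1} to the theorem of \cite{Ar1}. For the general structure of flows without wandering points see \cite{CGL,Y}.

\subsection*{Description of the content}
\par Section 1. We define dynamical balls and the stopping of a flow, and state the results that we quote.
\par Section 2. We code the orbits and bound the number of places where the return map can split an interval.
\par Section 3. We show that wandering points and periodic orbits produce large dynamical balls.
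\par Section 4. We remove all but finitely many singularities from a flow that has neither of them.
\par Section 5. We characterize the flows with meagre, countable and finite dynamical balls.
\par Section 6. We construct transversal arcs that remain small in the future.
\par Section 7. We characterize the singular cw-expansive flows.

\section{Dynamical balls}

Throughout, $\phi$ is a continuous flow on a compact connected surface $S$, possibly with boundary. Its singular set is $\sing=\sing(\phi)$ and its non-wandering set is $\Omega(\phi)$. A singular point counts as an orbit, but not as a periodic one. We write $W^s$ (resp.\ $W^u$) for the set of regular points whose orbit converges to a singular point as $t\to+\infty$ (resp.\ $t\to-\infty$). The orbits in $W^s\cup W^u$ are the \emph{separatrices}. Let $\reparam$ be the set of increasing homeomorphisms of $\R$ that fix $0$.

\begin{df}
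The \emph{dynamical ball} $\Gamma_\delta(x)$ is the set of $y\in S$ for which some $h\in\reparam$ satisfies
$$\dist(\phi_t(x),\phi_{h(t)}(y))\leq\delta\quad\text{for all }t\in\R.$$
The flow is \emph{expansive} if for every $\beta>0$ there is $\delta>0$ such that, whenever $y\in\Gamma_\delta(x)$, the points $x$ and $y$ lie on an orbit segment of diameter less than $\beta$.
\end{df}

This is the definition of \cite{Ar1}, where it is shown to agree with Komuro's.

\begin{df}
Let $\psi$ be a flow on $S$ and let $K\subset S$ be compact. We say that $\phi$ is obtained by \emph{stopping $\psi$ at $K$} if $\sing(\phi)=\sing(\psi)\cup K$ and for each regular point $x$ of $\phi$ there is a continuous increasing $g\colon\R\to\R$ with $g(0)=0$ and $\phi_t(x)=\psi_{g(t)}(x)$.
\end{df}

In this case $g(\R)$ is the largest interval around $0$ during which $\psi_t(x)$ avoids $K$. For instance, a smooth flow is stopped at $K$ when its vector field is multiplied by a smooth function $\rho\geq0$ that vanishes exactly on $K$.

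An \emph{irrational flow} is a flow topologically equivalent to a linear flow of irrational slope on the torus. We use the following two results.

\begin{teo}[Artigue \cite{Ar1}]\label{artigue}\
\begin{enumerate}
\item If $S$ is not the torus, then $\phi$ is expansive if and only if $\sing$ is finite, $\Omega(\phi)=S$ and there are no periodic orbits.
\item If $\Omega(\phi)=S$ and there are neither singular points nor periodic orbits, then $\phi$ is an irrational flow.
\item An expansive flow has finitely many singular points and finitely many separatrices. Its separatrices have dense union, and the diameters of its regular orbits are bounded away from $0$.
\end{enumerate}
\end{teo}

Items (1) and (2) are Theorem 6.7 and Lemma 4.2 of \cite{Ar1}. For (3) see Propositions 3.1 and 4.3 and the proof of Theorem 1.3 there.

\begin{teo}[Whitney \cite{W}]\label{whitney}
Let $U$ be an open subset of a closed surface $S$. The leaves of an oriented topological foliation of $U$ by curves are the oriented regular orbits of a continuous flow on $S$ with singular set $S\setminus U$.
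\end{teo}

A \emph{cross section} is a compact arc $l\subset S\setminus\partial S$ such that $\phi$ is injective on $[-\tau,\tau]\times l$ for some $\tau>0$. The disc $\phi_{[-\tau,\tau]}(l)$ is a \emph{flow box}, and $l^\circ$ denotes $l$ without its endpoints. Every regular point outside $\partial S$ belongs to $l^\circ$ for some cross section $l$ \cite{W}. An orbit meets a cross section in a countable set, and every orbit is meagre in $S$.

\begin{obs}\label{double}
If $\partial S\neq\emptyset$, the flow extends by symmetry to the double of $S$. The doubled flow has a totally disconnected singular set, a wandering point or a periodic orbit if and only if $\phi$ does. None of our notions depends on the metric, so we may give $S$ the restriction of a metric of the double.
\end{obs}

We say that $A\subset S$ is \emph{$\delta$-coherent} if $A\subset\Gamma_\delta(x)$ for all $x\in A$. Composing reparametrizations shows that $\Gamma_\delta(x)$ is $2\delta$-coherent. We say that $A$ is \emph{tame} if, for every $\delta>0$, it is a countable union of $\delta$-coherent sets.

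\begin{lemma}\label{ideal}
Let $\mathcal I$ be a family of subsets of $S$ that is closed under taking subsets and countable unions. If $A\notin\mathcal I$ is tame, then there is $x\in A$ such that $\Gamma_\delta(x)\notin\mathcal I$ for all $\delta>0$.
\end{lemma}

\begin{proof}
For each $n\geq1$ write $A$ as a countable union of $\frac1n$-coherent sets. Among all these sets, those that belong to $\mathcal I$ do not cover $A$. Take $x\in A$ outside their union. For each $n$, the ball $\Gamma_{1/n}(x)$ contains a set that is not in $\mathcal I$.
\end{proof}

\begin{lemma}\label{torus}
If $\phi$ is obtained by stopping an irrational flow $\psi$, then $S$ is tame.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is a linear flow of unit speed on a flat torus. The $\phi$-orbit of a regular point $x$ is $\psi_{(a(x),b(x))}(x)$, with $-\infty\leq a(x)<0<b(x)\leq\infty$. Suppose that $\dist(x,y)\leq\delta/2$, that $a(x)$ and $a(y)$ are both infinite or differ by at most $\delta/2$, and that the same holds for $b$. Then some increasing homeomorphism $(a(x),b(x))\to(a(y),b(y))$ fixes $0$ and moves each point by at most $\delta/2$. Hence $y\in\Gamma_\delta(x)$. The regular points can be divided into countably many sets in which any two points satisfy these conditions. Finally, a set of singular points of diameter at most $\delta$ is $\delta$-coherent.
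\end{proof}

\section{Itineraries}

In this section $S$ is closed and $\sing$ is totally disconnected. An \emph{$\epsilon$-system} is a finite union $\Sigma$ of pairwise disjoint cross sections of diameter less than $\epsilon$, such that every orbit segment that misses $\Sigma^\circ$ has diameter less than $\epsilon$. Here $\Sigma^\circ$ is $\Sigma$ without the endpoints of its components.

\begin{lemma}\label{system}
For every $\epsilon>0$ there is an $\epsilon$-system. We can require either that a given cross section of diameter less than $\epsilon$ be one of its components, or that its endpoints lie on distinct orbits of a given dense invariant $G_\delta$ set.
\end{lemma}

\begin{proof}
Cover $\sing$ by finitely many pairwise disjoint open sets of diameter less than $\epsilon/3$, and let $Y$ be the complement of their union. Take $\tau>0$ such that orbit segments of duration $\tau$ have diameter less than $\epsilon/3$. It suffices to arrange that
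\begin{equation}\label{cover}
Y\subset\phi_{(-\tau,\tau)}(\Sigma^\circ).
\end{equation}
Indeed, take a segment that misses $\Sigma^\circ$ and remove a piece of duration $\tau$ at each end. What is left misses $Y$, so it lies in one of the open sets.

By compactness, there are finitely many cross sections $c_i$ of diameter less than $\epsilon$ such that the sets $\phi_{(-\tau/2,\tau/2)}(c_i^\circ)$ cover $Y$. We make them disjoint one at a time, starting with the prescribed section if there is one. An orbit meets the sections already chosen at a discrete set of times. So every point of $c_i$ has an arc neighborhood $c\subset c_i$ such that $\phi_t(c)$ misses those sections for an open interval of small times $t$. Cover $c_i$ by finitely many such neighborhoods, move them by distinct small times, and use the resulting arcs in place of $c_i$. This gives \eqref{cover}.

Condition \eqref{cover} persists when the arcs are slightly shortened. A dense invariant $G_\delta$ set meets every cross section in an uncountable set, so the endpoints can be chosen as stated.
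\end{proof}

Fix an $\epsilon$-system $\Sigma$. The time between two visits of an orbit to $\Sigma$ is bounded away from $0$. The \emph{itinerary} of $x$ is the ordered list of the components of $\Sigma$ visited by its orbit, together with the position of $t=0$ relative to these visits. It may be infinite, finite or empty. The \emph{positive itinerary} is its part with $t\geq0$.

\begin{lemma}\label{itinerary}
A set whose points have only countably many itineraries is a countable union of $3\epsilon$-coherent sets.
\end{lemma}

\begin{proof}
Let $x$ and $y$ have the same non-empty itinerary. Take a piecewise linear $h\in\reparam$ that sends the visiting times of $x$ to the corresponding visiting times of $y$. For every $t$, the points $\phi_t(x)$ and $\phi_{h(t)}(y)$ are within $\epsilon$ of one and the same component of $\Sigma$. So $y\in\Gamma_{3\epsilon}(x)$. A point with empty itinerary has an orbit of diameter at most $\epsilon$, so any set of such points of diameter at most $\epsilon$ is $3\epsilon$-coherent.
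\end{proof}

We shall consider finite graphs $\Lambda\subset S$ made of orbit segments and cross sections. The components of $S\setminus\Lambda$ are the \emph{faces}. Cutting along $\Lambda$ turns each face $f$ into the interior of a compact surface with boundary, on which we count its sides and corners. We have
\begin{equation}\label{euler}
\chi(S)=\chi(\Lambda)+\sum_f\chi(f).
\end{equation}
A transversal side of $f$ is an \emph{entrance} or an \emph{exit}, according to whether the flow enters or leaves $f$ through it.

Let $P$ be the first return map of $\Sigma$, wherever it is defined. An \emph{interval} is a non-degenerate subarc $J=[x,y]$ of $\Sigma$ whose endpoints are in the domain of $P$. It is \emph{good} if $P(x)$ and $P(y)$ lie in the same component of $\Sigma$ and
$$P^{-1}([P(x),P(y)])\subset J.$$
When $\sing$ is finite we require in addition that $P$ be defined on all of $J$ and map it into $[P(x),P(y)]$. The other intervals are \emph{bad}.

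\begin{lemma}\label{bad}
There is $N$ such that no $N$ bad intervals are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $m$ be the number of components of $\Sigma$, and consider finitely many disjoint bad intervals $J_k=[x_k,y_k]$. After discarding at most $4m$ of them, we may assume that $x_k$, $y_k$, $P(x_k)$ and $P(y_k)$ belong to $\Sigma^\circ$. Let $n$ be the number of intervals left. Let $\Lambda$ be the union of $\Sigma$ and the $2n$ orbit segments from $x_k$ to $P(x_k)$ and from $y_k$ to $P(y_k)$. Denote by $d(f)$ the number of orbit sides of a face $f$. Since $\chi(\Lambda)=m-2n$ and $\sum d(f)=4n$, formula \eqref{euler} gives
$$\sum_f\Bigl(\chi(f)-\frac{d(f)}2\Bigr)=\chi(S)-m.$$

At most $2m$ faces are adjacent to an endpoint of $\Sigma$, and each contributes at most $1-d(f)/4$ to this sum. Along a boundary component of any other face, entrances and exits alternate and are separated by orbit sides. So $d(f)$ is even and positive. Call such a face \emph{rectangular} if it is a disc and $d(f)=2$. A rectangular face contributes $0$, and each remaining face contributes at most $-d(f)/4$. Therefore the non-rectangular faces have at most $4(3m-\chi(S))$ orbit sides in all.

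The orbits that leave the interior of $J_k$ enter a single face $f_k$, which has a side along the segment from $x_k$ to $P(x_k)$. So $f_k$ is rectangular for all but at most $4(3m-\chi(S))$ values of $k$. When it is, its entrance is $J_k$ and its exit is an arc of $\Sigma$ joining $P(x_k)$ to $P(y_k)$. The face misses $\Sigma$, and orbits can enter it only through $J_k$. Hence $P^{-1}([P(x_k),P(y_k)])\subset J_k$. If $\sing$ is infinite this says that $J_k$ is good, so $n\leq 4(3m-\chi(S))$.

Suppose that $\sing$ is finite and that $f_k$ is rectangular. Since $J_k$ is bad, some orbit enters $f_k$ and never leaves it. This orbit cannot accumulate on a side, because the orbit of every point of a side meets $\Sigma^\circ$. By the Poincar\'e--Bendixson theorem, the disc $f_k$ contains a singular point. These faces are distinct, so $n\leq 4(3m-\chi(S))+\#\sing$.
\end{proof}

\section{Wandering points}

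In this section we show that a wandering point or a periodic orbit produces an open tame set. A cross section is \emph{wandering} if it meets each orbit at most once. Every sufficiently short cross section through a wandering point is wandering.

\begin{lemma}\label{wandering}
Let $S$ be closed and let $\sing$ be totally disconnected. Let $l$ be a wandering cross section that is a component of an $\epsilon$-system $\Sigma$.
\begin{enumerate}
\item The points of $l$ have only finitely many infinite positive itineraries.
\item If $\sing$ is finite, then the points with finite positive itinerary and those with infinite positive itinerary are not both dense in $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ as in Lemma \ref{bad}. Consider $N$ disjoint intervals $[x_k,y_k]\subset l$ whose endpoints have infinite positive itineraries. We claim that for some $k$ all the intervals
$$J_k^n=[P^n(x_k),P^n(y_k)],\qquad n\geq0,$$
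are defined and good.

Suppose not. If $J_k^n$ is good then $J_k^{n+1}$ is defined, so for each $k$ there is a first $n_k$ such that $J_k^{n_k}$ is bad. By Lemma \ref{bad} two of these bad intervals meet, and then one contains an endpoint of the other. Say $P^{n_k}(z)\in J_j^{n_j}$, where $j\neq k$ and $z\in\{x_k,y_k\}$. Since $J_j^n$ is good for $n<n_j$, we get
$$P^{n_k-i}(z)\in J_j^{n_j-i}\qquad\text{for }0\leq i\leq\min\{n_k,n_j\}.$$
If $n_k=n_j$ then $z\in[x_j,y_j]$, which is false. If $n_k>n_j$ then the orbit of $z$ returns to $l$. If $n_k<n_j$ then $J_j^{n_j-n_k}$ contains $z$, so it lies in the component $l$, and the orbit of $x_j$ returns to $l$. Both cases are impossible because $l$ is wandering. This proves the claim.

The endpoints of the interval given by the claim have the same positive itinerary. So $l$ cannot contain $2N$ points with distinct infinite positive itineraries, which proves (1). If $\sing$ is finite, every point of that interval has an infinite positive itinerary, which proves (2).
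\end{proof}

The next fact is known; see \cite{Y}.

\begin{lemma}\label{periodic}
If $\Omega(\phi)=S$, then the set of periodic points is open.
\end{lemma}

\begin{proof}
We may assume that $S$ is closed. Let $g$ be the return map of a short cross section through a periodic point $x$. Then $g^2$ preserves orientation near $x$. Suppose that $g^2(z)\neq z$ for some $z$ close to $x$. Reversing time if necessary, $g^2(z)$ lies between $x$ and $z$. Then the iterates of a small neighborhood of $z$ never come back to it, and $z$ is wandering. So $g^2$ is the identity near $x$.
\end{proof}

\begin{prop}\label{tame}
Suppose that $\sing$ is totally disconnected. If $\phi$ has a wandering point or a periodic orbit, then some non-empty open set is tame.
\end{prop}

\begin{proof}
By Remark \ref{double} we may assume that $S$ is closed. If $\Omega(\phi)=S$, then the set of periodic points is open and non-empty. Its points have periodic or empty itineraries in every $\epsilon$-system, so it is tame by Lemma \ref{itinerary}.

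Otherwise there is a wandering cross section $l$. Given $\epsilon>0$, divide $l$ into finitely many arcs of diameter less than $\epsilon$. Let $l'$ be one of them and take an $\epsilon$-system that has $l'$ as a component. There are countably many finite words. So Lemma \ref{wandering}, applied to $\phi$ and to the reversed flow, shows that the points of $l'$ have countably many itineraries. Moving a point along its orbit changes only the position of $t=0$, so the same is true for $\phi_\R(l')$. By Lemma \ref{itinerary}, the open set $\phi_\R(l^\circ)$ is tame.
\end{proof}

\section{Removable singularities}

In this section $\sing$ is totally disconnected, $\Omega(\phi)=S$ and there are no periodic orbits. In the two lemmas $S$ is closed.

Call a regular point $x$ \emph{recurrent} if $x\in\alpha(x)\cap\omega(x)$. Since $\Omega(\phi)=S$ and $\sing$ is nowhere dense, Baire's theorem shows that the recurrent points form a dense invariant $G_\delta$ set. By the Poincar\'e--Bendixson theorem, no half-orbit of a recurrent point is contained in a disc.

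A \emph{rectangle} is an embedded closed disc bounded by two cross sections and two orbit segments, such that the flow enters through one section (the entrance) and leaves through the other (the exit). It may contain singular points in its interior.

\begin{lemma}\label{rectangles}
Let $G$ be the set of points that do not have arbitrarily small rectangles as neighborhoods. Then $G\subset\sing$ and $\#G\leq-\chi(S)$.
\end{lemma}

\begin{proof}
Flow boxes are rectangles, so $G\subset\sing$. Let $\epsilon$ be so small that every set of diameter at most $\epsilon$ lies in a disc. Take an $\epsilon$-system $\Sigma$ whose endpoints are recurrent and lie on distinct orbits. Every half-orbit of a recurrent point meets $\Sigma^\circ$. Follow the orbit of each endpoint in both directions until it first meets $\Sigma^\circ$, and let $\Lambda$ be the union of $\Sigma$ and these segments. Each segment has diameter at most $\epsilon$.

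Every vertex of $\Lambda$ has the shape of a T, so it has degree $3$ and produces two corners. If there are $V$ vertices, then $\chi(\Lambda)=-V/2$ and there are $2V$ corners. Let $c(f)$ be the number of corners of a face $f$, and put $\ind(f)=\chi(f)-c(f)/4$. By \eqref{euler},
$$\sum_f\ind(f)=\chi(S).$$
Every boundary component of a face has a corner, since there are no periodic orbits and $\Sigma$ contains no circle. Its sides follow the cyclic pattern entrance, orbit, exit, orbit, so its number of corners is a positive multiple of $4$. Thus $\ind(f)$ is a non-positive integer, and it vanishes only if $f$ is a disc with four corners. It follows that at most $-\chi(S)$ faces have non-zero index, and that $c(f)\leq4(1-\chi(S))$ for every face.

A recurrent point of $f$ reaches a side of $f$ along a segment of diameter at most $\epsilon$. By density, every point of $f$ is within $\epsilon$ of a side. So the connected set $f$ is covered by $c(f)$ closed sets of diameter at most $3\epsilon$, and
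$$\diam f\leq 12(1-\chi(S))\epsilon.$$
If $\ind(f)=0$ and $p\in f$, we can push the four sides of $f$ slightly inwards, along flow boxes, to get a rectangle in $f$ with $p$ in its interior. The graph $\Lambda$ contains no singular point. Hence, given finitely many points of $G$, for small $\epsilon$ they lie in distinct faces of non-zero index.
\end{proof}

\begin{lemma}\label{chart}
Every point of $S\setminus G$ lies in the domain of a chart $(u,v)$ such that $u$ is constant and $v$ is strictly increasing along the regular orbit segments contained in the domain.
\end{lemma}

\begin{proof}
Let $R\subset S\setminus G$ be a rectangle. We construct the chart on $\inte R$.

\emph{The first coordinate.} Identify the entrance of $R$ with $[0,1]$. A \emph{crossing} is an orbit segment that runs in $R$ from the entrance to the exit. Let $T\subset[0,1]$ be the set of initial points of crossings, and let $\gamma_s$ be the crossing that starts at $s\in T$. Every recurrent point of $R$ lies on a crossing. So the crossings are dense in $R$, and $T$ is dense in $[0,1]$. For $s\leq s'$ in $T$, let $R[s,s']$ be the closed part of $R$ between $\gamma_s$ and $\gamma_{s'}$. Define
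$$u(z)=\inf\{s\in T: z\in R[0,s]\}.$$
Then $u\leq s$ on $R[0,s]$ and $u\geq s$ on $R[s,1]$. Since these sets are closed and $T$ is dense, $u$ is continuous. It is constant along the orbit segments in $R$, because such a segment either is part of a crossing or meets no crossing.

Let $c\subset\inte R$ be a cross section. A crossing separates the disc $R$, and $c$ passes through it always in the same direction. So it meets $c$ at most once. Between any two points $z,w\in c$ there are points of two distinct crossings $\gamma_s$ and $\gamma_{s'}$, and both crossings separate $z$ from $w$. Hence $|u(z)-u(w)|\geq|s-s'|$, and $u$ is injective on $c$.

Let $R'\subset\inte R$ be a rectangle with entrance $a$ and exit $b$, and let $z\in\inte R'$. The map $u$ sends $a$ and $b$ homeomorphically onto the same interval $I$, and it sends the orbit sides of $R'$ to the endpoints of $I$. The crossings of $R'$ are dense in $R'$, so $u(R')=I$. Applying this to a slightly narrower rectangle around $z$, we obtain
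\begin{equation}\label{interior}
u(z)\in\inte I.
\end{equation}
Moreover, for $s\in T\cap\inte I$, the crossing $\gamma_s$ meets each of $a$ and $b$ exactly once.

\emph{The second coordinate.} Let $\mathcal F$ be the set of continuous functions $R\to[0,1]$ that are non-decreasing along every crossing. Take a uniformly dense sequence $(f_n)$ in $\mathcal F$ and put $v=\sum_{n\geq1}2^{-n}f_n$. Let $z\neq w$ be points of $\inte R$ with $u(z)=u(w)=r$. We show that $v(z)\neq v(w)$.

Both points have arbitrarily small rectangles as neighborhoods. By \eqref{interior} and the sentence after it, any two such rectangles are met by a common crossing. So there are $z_k\to z$ and $w_k\to w$ with $z_k$ and $w_k$ on the same crossing. Passing to a subsequence, we may assume that they always come in the same order. Then the numbers $f(w)-f(z)$, for $f\in\mathcal F$, are all non-negative or all non-positive. It remains to find one that is not zero.

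Take $R'$ around $z$ as above, with $w\notin R'$. Choose $s_1<r<s_2$ in $T\cap\inte I$. The strip $Q=R[s_1,s_2]$ contains $z$ and $w$, and it misses the orbit sides of $R'$. The arcs $a\cap Q$ and $b\cap Q$ cut it into three discs, which every crossing in $Q$ visits in order. The middle one is $Q\cap R'$. Define $f_0$ on $Q$ to be $0$ on the first disc and $1$ on the last. On the middle disc let it grow linearly in time from $0$ to $\frac12$ across a thin flow box next to $a$, and from $\frac12$ to $1$ across a thin flow box next to $b$. Let it equal $\frac12$ elsewhere, and in particular at $z$. Take a continuous $\rho\colon[0,1]\to[0,1]$ supported in $(s_1,s_2)$, with $\rho(r)=1$. The function $f=(\rho\circ u)f_0$, extended by $0$, belongs to $\mathcal F$. It satisfies $f(z)=\frac12$ and $f(w)\in\{0,1\}$.

Thus $(u,v)$ is continuous and injective on $\inte R$, and it is a chart by invariance of domain. Every regular orbit segment in $\inte R$ is a limit of pieces of crossings, so $v$ is non-decreasing along it. By injectivity, $v$ is strictly increasing along it.
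\end{proof}

\begin{teo}\label{structure}
Suppose that $\sing(\phi)$ is totally disconnected, that $\Omega(\phi)=S$ and that $\phi$ has no periodic orbits. Then $\phi$ is obtained by stopping a flow $\psi$ at a compact set $K$ such that $S\setminus\psi_\R(K)$ is dense. The flow $\psi$ is irrational if $S$ is the torus, and it is expansive otherwise.
\end{teo}

\begin{proof}
Assume first that $S$ is closed. In a chart of Lemma \ref{chart}, every vertical segment through a recurrent point is an orbit segment of $\phi$, because a recurrent orbit does not converge to a point. These segments are dense. If $(u',v')$ is another such chart, then $u'$ is constant and $v'$ is increasing along them in the overlap. By continuity and injectivity, the same holds along all vertical segments. So the charts define an oriented foliation of $S\setminus G$.

By Theorem \ref{whitney}, its leaves are the regular orbits of a flow $\psi$ with $\sing(\psi)=G$. The regular orbits of $\phi$ move forward along the leaves, so $\phi$ is obtained by stopping $\psi$ at $K=\sing(\phi)$. The recurrent orbits of $\phi$ are whole orbits of $\psi$, and they avoid $K$. Hence $S\setminus\psi_\R(K)$ is dense and $\Omega(\psi)=S$. These orbits are not periodic and their union is dense, so $\psi$ has no periodic orbits by Lemma \ref{periodic}.

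If $S$ has boundary, carry out this construction in the double. An arc of $\partial S$ contained in a chart meets none of the vertical segments through recurrent points, so $u$ is constant on it. Thus $\partial S\setminus G$ is a union of leaves, and $\psi$ restricts to $S$ with the same properties.

The set $G$ is finite, and it is empty if $S$ is the torus. The last assertion follows from items (1) and (2) of Theorem \ref{artigue}.
\end{proof}

\section{Characterizations}

We can now prove the first main result.

\begin{teo}\label{main1}
Let $\phi$ be a flow on a compact connected surface $S$ whose singular set is totally disconnected. The following statements are equivalent:
\begin{enumerate}
\item for every $x\in S$ there is $\delta>0$ such that $\Gamma_\delta(x)$ is meagre;
\item there is a Borel probability $\mu$ of full support such that, for every $x\in S$, some ball $\Gamma_\delta(x)$ is $\mu$-null;
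\item $S$ is not the torus, $\Omega(\phi)=S$ and there are no periodic orbits;
\item $\phi$ is obtained by stopping an expansive flow $\psi$ at a compact set $K$ such that $S\setminus\psi_\R(K)$ is dense.
\end{enumerate}
When they hold, $\delta$ can be chosen independently of $x$ in {\rm(1)} and {\rm(2)}.
\end{teo}

\begin{proof}
$(1)$ or $(2)\Rightarrow(3)$. A non-empty open set is neither meagre nor $\mu$-null. By Lemma \ref{ideal}, no such set is tame. Proposition \ref{tame} shows that $\Omega(\phi)=S$ and that there are no periodic orbits. If $S$ were the torus, it would be tame by Theorem \ref{structure} and Lemma \ref{torus}.

$(3)\Rightarrow(4)$. This is Theorem \ref{structure}.

$(4)\Rightarrow(1)$ and $(2)$. The set $Z=\psi_\R(K)\cup\sing(\psi)$ is $\sigma$-compact and has dense complement, so it is meagre. Outside $Z$ the two flows have the same oriented orbits. Take $\delta>0$ such that every dynamical ball of $\psi$ of radius $2\delta$ lies in one orbit. The balls $\Gamma_\delta(x)$ of $\phi$ are $2\delta$-coherent, so
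\begin{equation}\label{oneorbit}
\Gamma_\delta(x)\setminus Z\ \text{ is contained in one orbit, for every }x\in S.
\end{equation}
This proves (1).

Choose cross sections $l_1,l_2,\dots$ such that every non-empty open set contains one of them. The set $l_n\setminus Z$ is a dense $G_\delta$ in $l_n$. So it contains a Cantor set, which carries a non-atomic probability $\mu_n$. The measure $\mu=\sum2^{-n}\mu_n$ has full support and vanishes on $Z$ and on every orbit. Now \eqref{oneorbit} gives (2).
\end{proof}

In the next result nothing is assumed about the singular set.

\begin{cor}\label{countable}
Let $\phi$ be a flow on a compact connected surface.
\begin{enumerate}
\item It is expansive if and only if every point has a dynamical ball that meets only finitely many orbits.
\item The following statements are equivalent:
\begin{enumerate}
\item every point has a dynamical ball that meets only countably many orbits;
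\item for every Borel probability $\mu$ that vanishes on each orbit, every point has a $\mu$-null dynamical ball;
\item $\phi$ is obtained by stopping an expansive flow at a countable compact set.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
For $p\in\sing$, the ball $\Gamma_\delta(p)$ contains all the singular points within $\delta$ of $p$.

(1) The condition is clearly necessary. If it holds, then $\sing$ is discrete, hence finite, and every point has a meagre ball. So $\phi$ is expansive by Theorems \ref{main1} and \ref{artigue}.

(2) Clearly (a) implies (b). Assume (b). If $\sing$ were uncountable, it would carry a non-atomic probability, and the points of its support would have no null ball. So $\sing$ is countable, and therefore totally disconnected. A convex combination of non-atomic probabilities on the sections $l_n$ above has full support and vanishes on each orbit. Hence Theorem \ref{main1} gives (c). Finally, under (c) the set $Z$ is a countable union of orbits of $\phi$, and \eqref{oneorbit} gives (a).
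\end{proof}

\begin{obs}
Item (1) contains the results of \cite{Ar2} and \cite{ACP} on expansiveness quoted in the introduction. Condition (b) is modelled on the measure-expansive flows of \cite{CM}, where all continuous reparametrizations are allowed. For homeomorphisms, the analogue of the equivalence of (a) and (b) is proved in \cite{AC}.

The three classes of flows above are different. To see this, stop a smooth expansive flow at a convergent sequence, or at a Cantor set, contained in a cross section.
\end{obs}

\begin{ejp}
Theorem \ref{main1} is false without the hypothesis on $\sing$. Take a linear irrational flow on the torus, and a flow box $[-2,2]\times[-1,1]$ with affine coordinates $(\xi,\eta)$ in which the flow is vertical. Define $\pi$ to be the identity outside the box. On the horizontal segment at height $\eta$, let $\pi$ be the piecewise linear map that fixes $\xi=\pm2$ and sends $\xi=\pm1$ to $\pm|\eta|$. Then $\pi$ collapses $I=[-1,1]\times\{0\}$ to the origin and is a homeomorphism off $I$. Pull back the oriented orbits by $\pi$. Theorem \ref{whitney} gives a flow $\phi$ on the torus with $\sing(\phi)=I$.

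Let $Z$ be the preimage of the linear orbit of the origin, which is a meagre set. Suppose that $x,y\notin Z$ lie on different orbits and that $y\in\Gamma_\delta(x)$, with $\delta$ small. Their images follow parallel lines at a small positive distance. By minimality, at some time these lines pass on opposite sides of the origin. When the orbit of $x$ then crosses $\eta=0$, it does so with $|\xi|>1$, while $\xi$ has the opposite sign on the orbit of $y$. This is impossible for small $\delta$. So all small dynamical balls are meagre, although the surface is the torus.
\end{ejp}

\section{Stable arcs}

In this section $\sing$ is totally disconnected and
$$\beta_0=\inf\{\diam\phi_\R(x):x\notin\sing\}>0.$$
Since limit sets are connected and invariant, every regular point $x\notin W^s$ has a regular point in $\omega(x)$, and so $\diam\omega(x)\geq\beta_0$.

\begin{lemma}\label{baire}
Let $A\subset W^s$ be a non-empty open set or a cross section, and let $\epsilon>0$. There are $T\geq0$ and a non-empty relatively open set $A'\subset A$ such that $\diam\phi_{[T,\infty)}(x)\leq\epsilon$ for all $x\in A'$.
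\end{lemma}

\begin{proof}
For each integer $T\geq0$, the points that satisfy the inequality form a closed set. These sets cover $A$, so Baire's theorem applies.
\end{proof}

\begin{lemma}\label{stable}
Let $l$ be a cross section such that $l\subset W^s$ or $l\cap W^s=\emptyset$, and let $\delta>0$. There are a subarc $l'\subset l$ and a continuous map $h\colon l'\times[0,\infty)\to[0,\infty)$ such that each $h(x,\cdot)$ is a homeomorphism and
$$\diam\{\phi_{h(x,t)}(x):x\in l'\}\leq\delta\qquad\text{for all }t\geq0.$$
\end{lemma}

\begin{proof}
Fix $\epsilon<\min\{\delta/3,\beta_0\}$. Suppose that $l\subset W^s$. Take $T$ and $A'$ from Lemma \ref{baire}, and an arc $l'\subset A'$ so short that $\diam\phi_t(l')\leq\epsilon$ for $0\leq t\leq T$. Then $h(x,t)=t$ works.

Now let $l\cap W^s=\emptyset$. The hypotheses lift to the double and to the orientation cover, and the conclusion descends by uniform continuity. So we may assume that $S$ is closed and orientable. Shorten $l$ and take an $\epsilon$-system $\Sigma$ that has $l$ as a component. Since $\epsilon<\beta_0$, every point of $l$ has an infinite positive itinerary. Let $D$ be the set of points of $l$ whose positive orbit contains an endpoint of $\Sigma$.

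\emph{Case 1: $D$ is not dense in $l$.} Take an arc $l'\subset l\setminus D$. The successive visiting times $0=\tau_0(x)<\tau_1(x)<\cdots$ are continuous on $l'$, because all the visits occur in $\Sigma^\circ$. So each $P^n(l')$ lies in one component of $\Sigma$. Put $h(x,n)=\tau_n(x)$ and interpolate linearly in $t$. For $n\leq t\leq n+1$, all the points $\phi_{h(x,t)}(x)$ are within $\epsilon$ of that component. They form a set of diameter at most $3\epsilon$.

\emph{Case 2: $D$ is dense in $l$.} We show that the flow is irrational, following the scheme of \cite[Lemmas 2.2 and 4.2]{Ar1}. The set $D$ lies in finitely many orbits, so one of them, say $O$, is dense in a subarc $l_1\subset l$. Then $O$ is not periodic, and it is dense in the open set $V=\phi_\R(l_1^\circ)$, which misses $W^s$. Take a segment of $O$ between two consecutive visits to $l_1^\circ$, tilt it inside a thin flow box, and close it up along $l_1$. Since $S$ is orientable, this standard construction \cite[Chapter 2]{ABZ} gives a transversal circle $C\subset V$. The set $O\cap C$ is dense in $C$.

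Let $C^*$ be the set of points of $C$ that return to $C$. It is open and non-empty. Suppose that $C^*\neq C$, and let $b$ be an endpoint of a component $J$ of $C^*$. Then $\omega(b)$ misses $C$. Since $b\notin W^s$, it contains a regular point $y$. Take a cross section $j$ disjoint from $C$, with $y\in j^\circ$. For $x\in J$, let $n(x)$ be the number of visits of $x$ to $j$ before its return to $C$. The return segments have disjoint interiors, so at most two of them contain an endpoint of $j$. Hence $n$ is locally constant outside at most two points of $J$, and it is bounded. But $b$ visits $j^\circ$ infinitely often without returning to $C$, so $n(x)\to\infty$ as $x\to b$. This contradiction proves that $C^*=C$.

The return map $g\colon C\to C$ is continuous and injective, so it is a homeomorphism. Therefore $\phi_\R(C)$ is compact as well as open, and it equals $S$. Since $g$ has a dense orbit, it is conjugate to an irrational rotation, and its iterates are equicontinuous. On a short arc $l'\subset l$ choose a continuous $\tau_1>0$ with $\phi_{\tau_1(x)}(x)\in C$, and let $\tau_2<\tau_3<\cdots$ be the later visiting times to $C$. Define $h$ from these times as in Case 1. The return time to $C$ is continuous and the iterates of $g$ are equicontinuous, so the required bound holds when $l'$ is short enough.
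\end{proof}

\section{Continuum-wise expansive flows}

We recall three definitions from \cite{Ar3}. The flow is \emph{singular cw-expansive} if there is $\delta>0$ with the following property. If $A\subset S$ is a continuum, $h\colon A\times\R\to\R$ is continuous, $h(x,\cdot)\in\reparam$ for all $x\in A$, and
$$\diam\{\phi_{h(x,t)}(x):x\in A\}<\delta\qquad\text{for all }t\in\R,$$
then $A$ is an orbit segment, possibly a point.

The set $\sing$ is \emph{$\phi$-isolated} if it has an open neighborhood that contains no regular orbit. This implies $\beta_0>0$, because all regular orbits then meet a compact set of regular points.

A regular orbit is a \emph{positive $\epsilon$-separatrix} if it contains a point $y\in W^s$ such that every neighborhood of $y$ has a point whose positive orbit leaves the $\epsilon$-neighborhood of $\phi_{[0,\infty)}(y)$. Negative $\epsilon$-separatrices are defined by reversing time. In \cite{Ar3} the name is given to the half-orbit of $y$. We give it to the whole orbit, as the examples of that paper require: in a stopped irrational flow every long half-orbit is $\epsilon$-dense.

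We write $\Fr$ for the topological frontier. The implication $(2)\Rightarrow(1)$ below is \cite[Proposition 7]{Ar3}, and its converse is the problem posed there.

\begin{teo}\label{main2}
For a flow $\phi$ on a compact connected surface $S$ the following statements are equivalent:
\begin{enumerate}
\item $\phi$ is singular cw-expansive;
\item $\sing$ is totally disconnected and $\phi$-isolated, and for some $\epsilon>0$ the union of the $\epsilon$-separatrices is dense;
\item $\sing$ is totally disconnected and $\phi$-isolated, and $\Fr W^s\cup\Fr W^u=S$;
\item for some $\delta>0$, every continuum contained in a dynamical ball of radius $\delta$ is an orbit segment.
\end{enumerate}
\end{teo}

\begin{proof}
Say that two regular points have the same \emph{type} if both or neither lie in $W^s$, and both or neither lie in $W^u$. When $\sing$ is nowhere dense, the equality in (3) says that the type is not constant on any non-empty open set of regular points. It has the following consequence.
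\begin{itemize}
\item[$(*)$] Every non-empty open set has a non-empty open subset in which $W^s$ and its complement are both dense, or $W^u$ and its complement are both dense.
\end{itemize}
Indeed, if the first alternative fails, then membership in $W^s$ is constant on some open set of regular points, and the second alternative holds there.

$(1)\Rightarrow(3)$. By \cite[Propositions 3 and 6]{Ar3}, the singular set of a singular cw-expansive surface flow is totally disconnected and $\phi$-isolated. Suppose that the type is constant on a non-empty open set, and take a cross section in it. Given $\delta>0$, apply Lemma \ref{stable} to this section, and then to the resulting subarc and the reversed flow. We get an arc $A$ and a continuous family of reparametrizations under which the diameter of $A$ never exceeds $\delta$. A cross section is not an orbit segment, so this contradicts (1).

$(3)\Rightarrow(4)$. We may assume that $S$ is closed. Take $\delta<\beta_0/4$ and a continuum $A$ in a dynamical ball of radius $\delta$. Then $A$ is $2\delta$-coherent, and $\diam A\leq2\delta$. If $A$ contains a singular point, then every orbit through $A$ has diameter at most $4\delta$. So $A\subset\sing$, and $A$ is a point.

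Assume now that $A$ consists of regular points. If one of them is in $W^s$, then $\diam\omega(y)\leq4\delta$ for all $y\in A$, and so $A\subset W^s$. The same holds for $W^u$. Hence the type is constant on $A$. It follows that a subcontinuum of $A$ contained in a flow box lies in a single orbit segment of the box. Otherwise its projection to the cross section would contain an arc, and the type would be constant on the part of the box over this arc.

Fix $x\in A$ and let $I$ be the component of $0$ in $\{t:\phi_t(x)\in A\}$. If $I$ were unbounded, $A$ would contain $\alpha(x)$ or $\omega(x)$, and hence a regular orbit. This is impossible since $\diam A<\beta_0$. So $\sigma=\phi_I(x)$ is an arc or a point, and it lies in the interior of a flow box $B$. If $A\neq\sigma$, the boundary bumping theorem \cite[Chapter V]{N} gives a continuum $A'$ with $\sigma\subsetneq A'\subset A\cap B$. Then $A'$ is a longer orbit segment, which contradicts the choice of $I$. Thus $A=\sigma$.

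$(4)\Rightarrow(1)$. A continuum as in the definition of singular cw-expansiveness is contained in $\Gamma_\delta(x)$ for each of its points $x$.

$(3)\Rightarrow(2)$. Let $\epsilon=\beta_0/5$. By $(*)$, it suffices to treat an open set $V$ in which $W^s$ and its complement are both dense, the other case being symmetric. Let $x\in V\cap W^s$ converge to $p$. Choose $y$ on its orbit so that $\phi_{[0,\infty)}(y)$ stays within $\epsilon$ of $p$. The point $y$ is a limit of regular points $z\notin W^s$. Each of them has $\diam\omega(z)>4\epsilon$, so its positive orbit leaves the ball of radius $2\epsilon$ about $p$. Hence the orbit of $x$ is a positive $\epsilon$-separatrix.

$(2)\Rightarrow(3)$. Suppose that the type is constant on a non-empty open set $V$. If $V$ misses $W^s$, it meets no positive $\epsilon$-separatrix. If $V\subset W^s$, use Lemma \ref{baire} to shrink $V$ so that $\diam\phi_{[T,\infty)}(x)\leq\epsilon/2$ for all $x\in V$. Let $y$ be any point on an orbit through $V$. There is $T'\geq0$ such that every $z$ close enough to $y$ satisfies $\diam\phi_{[T',\infty)}(z)\leq\epsilon/2$ and $\dist(\phi_t(z),\phi_t(y))<\epsilon/2$ for $0\leq t\leq T'$. So again $V$ meets no positive $\epsilon$-separatrix. Repeating the argument for the reversed flow, we get an open set that meets no $\epsilon$-separatrix. This contradicts (2).
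\end{proof}

Theorem 6.1 of \cite{Ar1} shows that condition (2) of the next corollary is equivalent to expansiveness when no singularity has index $0$. Without that restriction, it describes cw-expansiveness.

\begin{cor}\label{finite}
For a flow with finitely many singular points on a compact connected surface, the following statements are equivalent:
\begin{enumerate}
\item $\phi$ is singular cw-expansive;
\item $\sing\neq\emptyset$, $\Omega(\phi)=S$ and there are no periodic orbits;
\item $\phi$ is expansive, or it is obtained by stopping an irrational flow at a non-empty finite set.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$. Condition (3) of Theorem \ref{main2} holds, so $\sing\neq\emptyset$. We may assume that $S$ is closed. Suppose that there is a wandering point, and fix $\epsilon<\beta_0$. By $(*)$, after reversing time if necessary, there is a wandering cross section $l$ of diameter less than $\epsilon$ in which $W^s$ and its complement are both dense. Take an $\epsilon$-system that has $l$ as a component. The points of $l$ with finite positive itinerary are exactly those in $W^s$, and this contradicts Lemma \ref{wandering}(2). So $\Omega(\phi)=S$. By Lemma \ref{periodic}, a periodic orbit would give an open set of constant type.

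$(2)\Rightarrow(3)$. Apply Theorem \ref{artigue}(1) if $S$ is not the torus, and Theorem \ref{structure} if it is.

$(3)\Rightarrow(1)$. In both cases $\beta_0>0$, and there are finitely many separatrices, with dense union. For expansive flows this is Theorem \ref{artigue}(3). So $\sing$ is $\phi$-isolated, and every non-empty open set contains a point of a separatrix and a regular point on no separatrix. Hence condition (3) of Theorem \ref{main2} holds.
\end{proof}

In particular, a singular cw-expansive surface flow with a wandering point or a periodic orbit must have infinitely many singularities, as happens in the examples of \cite{Ar3}.

\begin{thebibliography}{99}

\bibitem{ABZ} S. Kh. Aranson, G. R. Belitsky and E. V. Zhuzhoma, \emph{Introduction to the Qualitative Theory of Dynamical Systems on Surfaces}, Amer. Math. Soc., 1996.

\bibitem{ArbCP} A. Arbieto, W. Cordeiro and M. J. Pacifico, \emph{CW-expansivity and entropy for flows}, arXiv:1507.01198.

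\bibitem{Ar1} A. Artigue, \emph{Expansive flows of surfaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 505--525; arXiv:1104.3273.

\bibitem{Ar2} A. Artigue, \emph{Kinematic expansive flows}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 390--421; arXiv:1404.0599.

\bibitem{Ar3} A. Artigue, \emph{Singular cw-expansive flows}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 2945--2956; arXiv:1801.08449.

\bibitem{AC} A. Artigue and D. Carrasco-Olivera, \emph{A note on measure-expansive diffeomorphisms}, J. Math. Anal. Appl. \textbf{428} (2015), 713--716.

\bibitem{ACP} A. Artigue, W. Cordeiro and M. J. Pacifico, \emph{$N$-expansive flows}, arXiv:1901.01980.

\bibitem{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem{CM} D. Carrasco-Olivera and C. A. Morales, \emph{Expansive measures for flows}, J. Differential Equations \textbf{256} (2014), 2246--2260.

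\bibitem{CGL} M. Cobo, C. Gutierrez and J. Llibre, \emph{Flows without wandering points on compact connected surfaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4569--4580.

\bibitem{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{K} M. Komuro, \emph{Expansive properties of Lorenz attractors}, in: The Theory of Dynamical Systems and its Applications to Nonlinear Problems, World Scientific, 1984, 4--26.

\bibitem{N} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{W} H. Whitney, \emph{Regular families of curves}, Ann. of Math. \textbf{34} (1933), 244--270.

\bibitem{Y} T. Yokoyama, \emph{A topological characterization for non-wandering surface flows}, Proc. Amer. Math. Soc. \textbf{144} (2016), 315--323.

\end{thebibliography}

\end{document}
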